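\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ftwo}{\mathbf{F}_2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\hphi}{{\hat\phi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\im}{Im}

\title[The set of 2-Selmer ranks of quadratic twists]{On the set of 2-Selmer ranks of quadratic twists of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

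\begin{document}

\begin{abstract}
For every elliptic curve $E$ over every number field $K$, we determine the set $A_E$ of $2$-Selmer ranks of the quadratic twists of $E$. We also classify the sets of integers that arise in this way. When both parities occur, $A_E$ can omit integers larger than its minimum. We prove that it omits fewer than $[K:\Q]/4$ of them, and that this bound is optimal in every even degree.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a number field $K$ and an elliptic curve $E/K$. For $d\in K^\times/(K^\times)^2$, write $E^d$ for the quadratic twist and put
$$
r_2(E^d):=\dim_{\Ftwo}\Sel_2(E^d),\qquad A_E:=\{r_2(E^d): d\in K^\times/(K^\times)^2\}.
$$
Put $t_E:=\min A_E$ and $\tau:=\dim_{\Ftwo}E(K)[2]$, so that $t_E\ge\tau$. Yu \cite{yu} asked which integers belong to $A_E$. Building on the work of Mazur and Rubin \cite{MR}, he obtained the following \cite[Theorems 1, 2 and 4]{yu}.

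\begin{introthm}[Mazur--Rubin, Yu]\label{known}
We have $A_E+2\subset A_E$. If $K$ has a real place, then $A_E=\Z_{\ge t_E}$. If $\tau=0$, then $A_E$ is $\Z_{\ge0}$, $2\Z_{\ge0}$ or $1+2\Z_{\ge0}$.
\end{introthm}

Thus $A_E$ consists of one or two progressions of difference $2$. By Dokchitser and Dokchitser \cite{dd}, there is only one exactly when $K$ is totally imaginary and $E$ has everywhere good reduction over some abelian extension of $K$. Two questions remain when $\tau\ge1$. Where do the progressions begin? If there are two, must they begin at consecutive integers?

Partial answers are known. Let $s$ be the number of complex places of $K$. Klagsbrun \cite{kl1} used the Tamagawa ratio of a $2$-isogeny to find curves with $t_E\ge s+1$. For $\tau=1$ he showed in \cite{kl2} that, subject to parity, $A_E$ contains every $r\ge1$ if $E$ has no cyclic $4$-isogeny over $K(E[2])$, and every $r\ge s+1$ if $E$ has none over $K$. Over $\Q$ there are distribution theorems. For $\tau=2$ they are due to Swinnerton-Dyer \cite{sd} and Kane \cite{kane} in the absence of a cyclic $4$-isogeny, and to Pan and Tian \cite{pt} in general. Smith \cite{smith} treats the curves over $\Q$ with a balanced isogeny, as defined below. In another direction, Kim and Yu \cite{ky} control the Cassels--Tate pairing while increasing the Selmer rank.

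We answer both questions with no hypothesis on $E$ or $K$. Suppose $\tau\ge1$. Each $K$-rational $2$-isogeny $\phi:E\to E'$ has kernel generated by $(0,0)$ in suitable models
\begin{equation}\label{model}
E: y^2=x(x^2+ax+b),\qquad E': y^2=x(x^2-2ax+\Delta),\qquad \Delta=a^2-4b.
\end{equation}
For a field $F$ let $\cC(F):=F^\times/(F^\times)^2$, and write $x\sim y$ for equality of classes. Over a field in which $b$ is a square, put $w_\pm:=-a\pm2\sqrt b$, so that $w_+w_-=\Delta$. We call $d\in\cC(K)$ \emph{special} if $d\sim w_\pm$ for some $\phi$ with $b\sim1$. There are at most three special classes.

Let $\Sigma$ be a finite set of places that includes the infinite places, the primes above $2$ and the primes of bad reduction. The \emph{type} of $d\in\cC(K)$ is its image in $\cC_\Sigma:=\prod_{v\in\Sigma}\cC(K_v)$. For $d\in\cC(K_v)$, let $\beta_v(d)$ and $\gamma_v(d)$ be the images in $\cC(K_v)$ of the Kummer maps on $E^d(K_v)/\hphi E'^d(K_v)$ and $E'^d(K_v)/\phi E^d(K_v)$, respectively. Let $[\ ,\ ]_v$ be the Hilbert symbol with values in $\Ftwo$. For $\psi\in\cC_\Sigma$ define $u_\phi(\psi)\in\Z$ and $p(\psi)\in\{0,1\}$ by
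$$
u_\phi(\psi):=\sum_{v\in\Sigma}(\dim\gamma_v(\psi_v)-1),\qquad
p(\psi)\equiv u_\phi(\psi)+\sum_{v\in\Sigma}[\psi_v,b\Delta]_v \pmod 2.
$$
We will see that $p(\psi)$ does not depend on $\phi$. As in \cite{smith}, $\phi$ is called \emph{balanced} if $b\sim\Delta$. Exactly one of the following cases holds.

\smallskip
\noindent\emph{Case A: no $\phi$ has $b\sim1$ or $b\sim\Delta$.} Put $m(\psi):=0$.

\smallskip
\noindent\emph{Case B: some $\phi$ is balanced.} Put $m(\psi):=\max\{u_\phi(\psi):\phi\text{ balanced}\}$.

\smallskip
\noindent\emph{Case C: $\tau=1$ and $b\sim1$.} Put $m(\psi):=u_\phi(\psi)+\epsilon(\psi)-2$, with $\epsilon(\psi)$ as follows. If $\sum_{v\in\Sigma}[\psi_v,\Delta]_v=1$, then $\epsilon(\psi)=1$. If this sum is $0$ and one of the three tuples $(\psi_vw_+)_v$, $(\psi_vw_-)_v$, $(\Delta)_v$ lies in $\prod_{v\in\Sigma}\beta_v(\psi_v)$, then $\epsilon(\psi)=2$. Otherwise $\epsilon(\psi)=0$.

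\begin{introthm}\label{main}
Suppose $\tau\ge1$. For $\psi\in\cC_\Sigma$ put $t(\psi):=\tau+\max\{m(\psi),p(\psi)\}$.
\begin{enumerate}
\item Every integer in $t(\psi)+2\Z_{\ge0}$ equals $r_2(E^d)$ for infinitely many $d$ of type $\psi$.
\item If $d$ has type $\psi$, then either $r_2(E^d)\in t(\psi)+2\Z_{\ge0}$, or $d$ is special and $r_2(E^d)=t(\psi)-2$.
\end{enumerate}
In particular,
$$
A_E=\bigcup_{\psi\in\cC_\Sigma}\bigl(t(\psi)+2\Z_{\ge0}\bigr)\ \cup\ \{r_2(E^d): d\text{ special}\}.
$$
\end{introthm}

So $A_E$ is found by finitely many local computations and at most three $2$-descents. The formula shows that Theorem \ref{known} already contains every constraint on the shape of $A_E$ that is valid over all number fields.

\begin{introthm}\label{classification}
A set $A\subset\Z_{\ge0}$ equals $A_E$ for some elliptic curve over some number field if and only if $A=\Z_{\ge0}$, or $A=2\Z_{\ge0}$, or $A$ is a nonempty set of positive integers with $A+2\subset A$.
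\end{introthm}

The answer to the second question is therefore no. For instance (Example \ref{sextic}), if $z^6-3z^5+7z^4+3z^3+512=0$ and $D=1+z^2$, then the curve $y^2=x(x^2+2Dx+D)$ over $\Q(z)$ has
$$
A_E=\{1,3,4,5,6,\dots\}.
$$
When $A_E$ contains integers of both parities, let $g_E$ be the number of integers $r>t_E$ with $r\notin A_E$. Our last theorem extends the equality $A_E=\Z_{\ge t_E}$ of Theorem \ref{known} to an optimal statement for all number fields.

\begin{introthm}\label{gaps}
If $A_E$ contains integers of both parities, then $g_E<[K:\Q]/4$. In particular $A_E=\Z_{\ge t_E}$ if $[K:\Q]\le5$. Conversely, for every even $n\ge2$ and every integer $0\le g<n/4$, there is an elliptic curve over a number field of degree $n$ with $g_E=g$.
\end{introthm}

The lower bounds in Section \ref{seclower} refine the Tamagawa ratio argument of \cite{kl1}. In Section \ref{secdown} we attain them by twisting at several primes at once, using the method of \cite{MR} as developed in \cite{kl2,yu}. Theorems \ref{classification} and \ref{gaps} depend on how $\beta_v(d)$ varies with $d$ when $v\mid2$. This is studied in Section \ref{seclocal}, and the two theorems are proved in Sections \ref{secconstruct} and \ref{secgap}.

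\section{Preliminaries}

From now on $\tau\ge1$ unless otherwise stated, and all dimensions are over $\Ftwo$. We identify $\cC(F)$ with $\Hom(G_F,\Ftwo)$. Models of $E^d$ and $E'^d$ are obtained from \eqref{model} by replacing $(a,b)$ with $(ad,bd^2)$.

The Kummer maps defining $\beta_v(d)$ and $\gamma_v(d)$ send $(x,y)$ to $x$ if $x\neq0$, and send $(0,0)$ to $b$ and $\Delta$, respectively. If $b$ is a square, the roots of $x^2-2ax+\Delta$ are $-w_\pm$, and each root $\theta$ of $x^2+ax+b$ satisfies $\theta w_\pm=(\theta\pm\sqrt b)^2$. The points of order $2$ therefore give
\begin{equation}\label{torsion}
\begin{gathered}
b\in\beta_v(d),\qquad \Delta\in\gamma_v(d),\qquad -dw_\pm\in\gamma_v(d)\ \text{ if } b\sim1\text{ in }K_v,\\
dw_+\sim dw_-\in\beta_v(d)\ \text{ if } b\sim\Delta\sim1\text{ in }K_v.
\end{gathered}
\end{equation}

\begin{defn}
Identify $E^d[2]$ with $E[2]$, and let $\alpha_v(d)\subset H^1(K_v,E[2])$ be the Kummer image of $E^d(K_v)$. For $d\in\cC(K)$, let
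$$
S(d)\subset H^1(K,E[2]),\qquad S_\phi(d)\subset\cC(K),\qquad S_\hphi(d)\subset\cC(K)
$$
be the Selmer groups with local conditions $\alpha_v(d)$, $\gamma_v(d)$ and $\beta_v(d)$, respectively. Thus $S(d)=\Sel_2(E^d)$. Let $I_\phi(d)$ be the image of $S(d)$ in $H^1(K,E[2]/\ker\phi)=\cC(K)$. It contains the image of $E^d(K)$ under the Kummer map for $\hphi$. Finally, put $U_\phi(d):=\sum_v(\dim\gamma_v(d)-1)$, summed over all places.
\end{defn}

\begin{thm}[Cassels]\label{cassels}
The groups $\beta_v(d)$ and $\gamma_v(d)$ are orthogonal complements for the Hilbert symbol. There is an exact sequence
$$
0\to\langle\Delta\rangle\to S_\phi(d)\to S(d)\to I_\phi(d)\to0,
$$
and $I_\phi(d)$ is a subspace of even codimension in $S_\hphi(d)$. Moreover $\dim S_\phi(d)-\dim S_\hphi(d)=U_\phi(d)$.
\end{thm}

\begin{proof}
See \cite{cassels}, or the summary in \cite[Section 3]{kl2}. There the assertion on the codimension appears in the equivalent form $r_2(E^d)-\tau\equiv U_\phi(d)\pmod2$.
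\end{proof}

It follows that
\begin{equation}\label{rank}
r_2(E^d)=\tau+U_\phi(d)-2+\bigl(\dim S_\hphi(d)+\dim I_\phi(d)\bigr),
\end{equation}
where the term in parentheses is even, and vanishes only if $S_\hphi(d)$ is trivial.

\begin{lem}\label{good}
Let $v\notin\Sigma$. Then $b$, $\Delta$, and any roots in $K_v$ of $x^2+ax+b$ or $x^2-2ax+\Delta$ have even valuation. If $v(d)$ is even, then $\alpha_v(d)$, $\beta_v(d)$ and $\gamma_v(d)$ are the unramified subgroups. If $v(d)$ is odd, then the Kummer map $E^d(K_v)[2]\to\alpha_v(d)$ is bijective, $\alpha_v(d)$ contains no nonzero unramified class, and we have the following table over $K_v$.
$$
\begin{array}{cc|cc}
\Delta&b&\beta_v(d)&\gamma_v(d)\\ \hline
\text{square}&\text{square}&\langle dw_+\rangle&\langle -dw_+\rangle\\
\text{square}&\text{nonsquare}&\cC(K_v)&1\\
\text{nonsquare}&\text{square}&1&\cC(K_v)\\
\text{nonsquare}&\text{nonsquare}&\text{unramified}&\text{unramified}
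\end{array}
$$
\end{lem}

\begin{proof}
The case of even $v(d)$ is standard, and applying it to the points of order $2$ gives the first assertion. If $v(d)$ is odd, inertia acts on $E^d[4]$ through a nontrivial character with values $\pm1$. Hence each point of order $2$ in $E^d(K_v)$ has ramified Kummer class. Since $\dim\alpha_v(d)=\dim E^d(K_v)[2]$, this proves the claims on $\alpha_v(d)$. The table follows from the images of the points of order $2$ and the equality $\dim\beta_v(d)+\dim\gamma_v(d)=2$.
\end{proof}

\section{Lower bounds for twists of a given type}\label{seclower}

In Case C, let $n(d)$ be the number of primes $v\notin\Sigma$ such that $v(d)$ is odd and $\Delta$ is not a square in $K_v$. If $d$ has type $\psi$, then Lemma \ref{good} and Hilbert reciprocity give
\begin{equation}\label{U}
\begin{aligned}
U_\phi(d)&=u_\phi(\psi)&&\text{if $\phi$ is balanced,}\\
U_\phi(d)&=u_\phi(\psi)+n(d),\quad n(d)\equiv\epsilon(\psi)\ (\mathrm{mod}\ 2)&&\text{in Case C.}
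\end{aligned}
\end{equation}

\begin{prop}\label{lower}
Let $d$ have type $\psi$. Then $r_2(E^d)\equiv\tau+p(\psi)\equiv t(\psi)\pmod2$, and Theorem \ref{main}(ii) holds.
\end{prop}

\begin{proof}
For $v\notin\Sigma$, Lemma \ref{good} gives $\dim\gamma_v(d)-1\equiv[d,b\Delta]_v$. By reciprocity $U_\phi(d)\equiv p(\psi)$, so $r_2(E^d)\equiv\tau+p(\psi)$ by \eqref{rank}. Every type occurs by weak approximation, so $p(\psi)$ is independent of $\phi$. In Cases B and C we have $m(\psi)\equiv p(\psi)$ by definition. Hence $t(\psi)\equiv\tau+p(\psi)$ in all cases.

Since $r_2(E^d)\ge\tau$, we get $r_2(E^d)\ge\tau+p(\psi)$, which settles Case A. In Case B choose a balanced $\phi$ with $u_\phi(\psi)=m(\psi)$. In both remaining cases, \eqref{rank} and \eqref{U} give $r_2(E^d)\ge\tau+m(\psi)-2$. Suppose equality holds, so that $S_\hphi(d)$ is trivial. We must show that $d$ is special.

In Case B, \eqref{torsion} gives $b\sim1$, hence $\Delta\sim1$, hence $dw_+\sim1$. In Case C, equality also forces $n(d)=0$ and $\epsilon(\psi)=2$. As $n(d)=0$, all three of $dw_+,dw_-,\Delta$ lie in $\beta_v(d)$ for $v\notin\Sigma$. As $\epsilon(\psi)=2$, one of them lies in $S_\hphi(d)$ and so is trivial. It is not $\Delta$, so $d$ is special.
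\end{proof}

\section{Decreasing $2$-Selmer rank by twisting}\label{secdown}

\begin{defn}\label{along}
Let $d\in\cC(K)$ and $\sigma_1,\dots,\sigma_k\in G_K$ with $k\ge0$. Put $\sigma_0:=(\sigma_1\cdots\sigma_k)^{-1}$, and let $\Sigma_d$ consist of $\Sigma$ and the primes with $v(d)$ odd. Take a finite Galois extension $M/K$ containing $K(E[2])$ and the ray class field modulo $8\prod_{v\in\Sigma_d}v$. Enlarge $M$ so that every class in $H^1(K,E[2])$ or $\cC(K)$ unramified outside $\Sigma_d$ becomes trivial over $M$.

By Chebotarev's theorem, choose distinct primes $\q_0,\dots,\q_k\notin\Sigma_d$, unramified in $M$, such that $\sigma_i|_M$ is a Frobenius element at $\q_i$. The ideal $\q_0\cdots\q_k$ has a generator $d_0$ that is a square at every place of $\Sigma_d$. We say that $d':=dd_0$ is obtained by \emph{twisting $d$ along $\sigma_1,\dots,\sigma_k$}.
\end{defn}

The classes $d$ and $d'$ have the same type, and their local conditions agree away from the $\q_i$. On the Selmer groups attached to $d$, localization at $\q_i$ is evaluation at $\sigma_i$, with values in $E[2]/(\sigma_i-1)E[2]$ or in $\Ftwo$. The next lemma is a form of \cite[Proposition 3.3]{MR}.

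\begin{lem}\label{compare}
Keep the notation of Definition \ref{along}.
\begin{enumerate}
\item Let $\rho$ be the rank of $S(d)\to\bigoplus_{i=1}^kE[2]/(\sigma_i-1)E[2]$. Then
$$
r_2(E^{d'})\le r_2(E^d)+\sum_{i=0}^k\dim E[2]^{\sigma_i}-2\rho.
$$
\item Suppose $b(\sigma_i)=\Delta(\sigma_i)$ for all $i$, and let $T=\{\q_i:\Delta(\sigma_i)=0\}$. Let $\rho_1,\rho_2$ be the ranks of the localization maps at $T$ on $S_\phi(d)$ and $S_\hphi(d)$. Then
$$
\dim S_\phi(d')\le\dim S_\phi(d)+|T|-\rho_1-\rho_2,
$$
and the same holds for $\hphi$. The group obtained from $S_\hphi(d)$ by dropping the conditions at $T$ contains $S_\hphi(d')$ and has dimension $\dim S_\hphi(d)+|T|-\rho_1$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) let $T$ be the set of all the $\q_i$. Let $H$ be the Selmer group in question and $H'$ the corresponding group for $d'$. Let $H^*$ be the dual Selmer group: $S(d)$ is self-dual, while $S_\phi(d)$ and $S_\hphi(d)$ are dual to each other. By Lemma \ref{good}, the conditions for $H$ and $H'$ agree outside $T$ and meet trivially at each prime of $T$.

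Let $H^T$ be obtained from $H$ by dropping the conditions at $T$. Let $h$ be the sum of the dimensions of the unramified subgroups at $T$, and let $\rho_H,\rho_{H^*}$ be the ranks of localization at $T$. Poitou--Tate duality \cite[Theorem 2.3.4]{kolyvagin} gives $\dim H^T/H=h-\rho_{H^*}$. Now $H\cap H'$ is the kernel of localization on $H$, and $H'/(H\cap H')$ embeds in $H^T/H$. Therefore $\dim H'\le\dim H-\rho_H+h-\rho_{H^*}$.
\end{proof}

The following is the argument of \cite[Theorem 3.2]{yu}. We recall it because we need the type to be preserved.

\begin{lem}\label{up}
If $k=0$ in Definition \ref{along}, then $r_2(E^{d'})=r_2(E^d)+2$.
\end{lem}

\begin{proof}
The group $S(d)$ localizes to zero at $\q_0$, so $S(d)\subset S(d')$. The inclusion is strict, since the Kummer class of $(0,0)\in E^{d'}(K)$ is ramified at $\q_0$. Now use Lemma \ref{compare}(i) and the congruence in Proposition \ref{lower}.
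\end{proof}

We need two facts of linear algebra. An element of a group $G$ is viewed as a linear form on any subspace of $\Hom(G,\Ftwo)$.

\begin{lem}\label{two}
Let $V_1,V_2$ be nonzero finite subspaces of $\Hom(G,\Ftwo)$. Then some $\sigma_1\in G$ is nonzero on both. If both have dimension at least $2$, then for any such $\sigma_1$ there is $\sigma_2\in G$ such that $\sigma_1,\sigma_2$ are linearly independent on both.
\end{lem}

\begin{proof}
The maps $G\to V_i^*$ are surjective, and no group is a union of two proper subgroups.
\end{proof}

\begin{lem}\label{four}
Let $W$ be an $\Ftwo$-space of dimension $2$, and let $S\subset\Hom(G,W)$ be a finite subspace with $\dim S\ge4$. Suppose $\dim(\lambda\circ S)\ge2$ for every nonzero $\lambda\in W^*$. Then evaluation at some pair $\sigma_1,\sigma_2\in G$ maps $S$ onto $W^2$.
\end{lem}

\begin{proof}
The transposes of the evaluation maps form a subspace $\cA\subset\Hom(W^*,S^*)$. Their images span $S^*$, and $\dim\cA\lambda\ge2$ for $\lambda\ne0$. We want $A,B\in\cA$ with $\dim(\im A+\im B)=4$. Suppose there are none.

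Two maps of rank one with different kernels and different images have a sum of rank two. So in a linear space of maps on $W^*$ of rank at most one, either all images lie in one line, or all maps kill a common nonzero vector. It follows that $\cA$ contains a map of rank two. Let $A$ be any such map, and apply the same remark to $\cA$ modulo $\im A$. Since $\dim S^*/\im A\ge2$, we find $\lambda_A\ne0$ with $\cA\lambda_A\subset\im A$, hence $\cA\lambda_A=\im A$.

Fix $A$ and take $\mu\notin\{0,\lambda_A\}$. Then $\cA\mu\not\subset\im A$. As $\cA$ is not a union of two proper subspaces, some $B\in\cA$ has $B\lambda_A\neq0$ and $B\mu\notin\im A$. This $B$ has rank two, and $\im A+\im B$ has dimension $3$. In particular $\lambda_B\ne\lambda_A$, so $S^*=\cA\lambda_A+\cA\lambda_B=\im A+\im B$, a contradiction.
\end{proof}

Fix $\psi\in\cC_\Sigma$, and a prime $\p\notin\Sigma$ at which $b$ and $\Delta$ are squares for every $\phi$. Let $\cF$ be the set of $d$ of type $\psi$ with odd valuation at $\p$. It is nonempty, contains no special class, and is stable under the operation of Definition \ref{along}.

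\begin{prop}\label{down}
Some $d\in\cF$ satisfies $r_2(E^d)\le\tau+\max\{1,m(\psi)\}$.
\end{prop}

\begin{proof}
\emph{Part 1: $\tau=2$.} Choose $d\in\cF$ with $r:=r_2(E^d)$ minimal. We may assume $r\ge4$. No pair $\sigma_1,\sigma_2$ maps $S(d)\subset\Hom(G_K,E[2])$ onto $E[2]^2$, since twisting along it would give rank at most $r+6-8$. By Lemma \ref{four}, $\dim I_\phi(d)\le1$ for some $\phi$. If $\theta_1,\theta_2$ are the roots of $x^2+ax+b$, then $I_\phi(d)$ contains $d\theta_1$ and $d\theta_2$, which are both ramified at $\p$. Hence $\dim I_\phi(d)=1$ and $b=\theta_1\theta_2\sim1$. So $\phi$ is balanced and $\dim S_\phi(d)=r-1$.

If $\dim S_\hphi(d)=1$, then $r=2+u_\phi(\psi)$ by \eqref{rank}, and we are done. Suppose $\dim S_\hphi(d)\ge2$. By Lemma \ref{two}, choose $\sigma_1,\sigma_2$ independent on both $S_\phi(d)$ and $S_\hphi(d)$, with $\sigma_1$ nonzero on $I_\phi(d)$. Twist along them. The image of $S(d)$ in $E[2]^2$ strictly contains $(\ker\phi)^2$, so Lemma \ref{compare} gives
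$$
r_2(E^{d'})\le r+6-6,\qquad \dim S_\phi(d')\le(r-1)+3-4.
$$
Thus $d'$ also has minimal rank. By the previous paragraph $\dim S_{\phi'}(d')=r-1$ for some $\phi'$, and necessarily $\phi'\ne\phi$. The groups $S_\phi(d')$ and $S_{\phi'}(d')$ meet trivially in $S(d')$, so $\dim S_\phi(d')\le1$. However, since $r-1\ge3$, some nontrivial class in $S_\phi(d)$ vanishes at $\sigma_0,\sigma_1,\sigma_2$, and so lies in $S_\phi(d')$. So does $-d'w_+$, which is ramified at $\q_0$. This is a contradiction.

\smallskip
In the rest of the proof $\tau=1$ and $L:=K(\sqrt\Delta)$. The kernel of $\cC(K)\to\Hom(G_L,\Ftwo)$ is $\langle\Delta\rangle$. For $\sigma\notin G_L$ we have $(\sigma-1)E[2]=\ker\phi$, so evaluation on $S(d)$ at $\sigma$ factors through $I_\phi(d)$. The elements outside $G_L$ generate $G_K$, so they span the dual of $I_\phi(d)$.

\smallskip
\emph{Part 2: $\tau=1$ and $b\not\sim1$.} Choose $d\in\cF$ with $r:=r_2(E^d)$ minimal and, subject to this, with $\dim S_\phi(d)$ minimal. We may assume $r\ge3$. Put $I:=I_\phi(d)$. Then $b\in I$ and $\dim S_\phi(d)=r+1-\dim I$. In each twist below, the sum in Lemma \ref{compare}(i) equals $4$.

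If $\dim I\ge3$, twist along three elements outside $G_L$ that are independent on $I$. If $\dim I=2$, take $\sigma_2\in G_L$ nonzero on $S_\phi(d)$ and on $I$, then take $\sigma_1\notin G_L$ independent of $\sigma_2$ on $I$, and twist along $\sigma_1,\sigma_2$. Either way $\rho=3$ and the rank drops, which is impossible. Hence $I=\langle b\rangle$ and $\dim S_\phi(d)=r$.

Suppose $b\not\sim\Delta$. Twist along one element $\sigma_1\in G_L$ that is nonzero on $I$ and on $S_\phi(d)$. Then $\rho=2$, so the rank does not increase. By Lemma \ref{good}, $\gamma_{\q_i}(d')=1$ for $i=0,1$, so $S_\phi(d')\subsetneq S_\phi(d)$. This contradicts the choice of $d$.

So $\phi$ is balanced. Suppose $\dim S_\hphi(d)\ge2$. Twist along any $\sigma_1\notin G_L$ and an element $\sigma_2\in G_L$ that is nonzero on $S_\phi(d)$ and on $S_\hphi(d)$. As $b(\sigma_1)\ne0$, we have $\rho\ge2$, and the rank does not increase. Lemma \ref{compare}(ii), with $T=\{\q_2\}$, gives $\dim S_\phi(d')<\dim S_\phi(d)$, again a contradiction. Therefore $\dim S_\hphi(d)=1$, and $r=1+m(\psi)$ by \eqref{rank}.

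\smallskip
\emph{Part 3: Case C.} Let $n$ be the least element of $\epsilon(\psi)+2\Z_{\ge0}$ with $u_\phi(\psi)+n\ge2$. Since every ray class contains primes, some $d\in\cF$ has odd valuation at only one prime outside $\Sigma\cup\{\p\}$, and so has $n(d)\le1$. Twisting along one element outside $G_L$ raises $n(d)$ by $2$. By \eqref{U}, there is therefore $d\in\cF$ with $n(d)=n$. Among these choose $d$ with $R:=S_\hphi(d)$ of least dimension. If $R$ is trivial, then $r_2(E^d)=u_\phi(\psi)+n-1$. This equals $1+m(\psi)$ if $n=\epsilon(\psi)$, and is at most $2$ otherwise.

Suppose $R$ is nontrivial. Then $\dim S_\phi(d)\ge3$ by Theorem \ref{cassels}. None of $dw_+,dw_-,\Delta$ lies in $R$: for $n>0$ this follows from the third row of the table in Lemma \ref{good}, and for $n=0$ it holds because $\epsilon(\psi)=0$. Put $V:=R$ if $\dim R\ge2$, and $V:=\langle z,dw_+\rangle$ if $R=\langle z\rangle$. Both $V$ and $S_\phi(d)$ have image of dimension at least $2$ in $\Hom(G_L,\Ftwo)$. Twist along $\sigma_1,\sigma_2\in G_L$ independent on both. Then $n(d')=n$.

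If $\dim R\ge2$, Lemma \ref{compare}(ii) gives $\dim S_\hphi(d')\le\dim R-1$. If $R=\langle z\rangle$, the relaxed group in that lemma has dimension at most $2$, so it is $\langle z,d_0\rangle$. The new local condition at $\q_i$ is $\langle d_0dw_+\rangle$. For $z$, $d_0$ or $zd_0$ to lie in $S_\hphi(d')$, the class $z$, $dw_+$ or $zdw_+$, respectively, would have to vanish at both $\sigma_1$ and $\sigma_2$. None does, so $S_\hphi(d')$ is trivial. Either way we contradict the choice of $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) is Proposition \ref{lower}. Combined with Proposition \ref{down}, it gives $d\in\cF$ with $r_2(E^d)=t(\psi)$. By Lemma \ref{up}, every integer in $t(\psi)+2\Z_{\ge0}$ is attained in $\cF$. There are infinitely many choices of $\p$, so (i) follows.
\end{proof}

\section{Varying the local conditions}\label{seclocal}

In this section $F$ is a nonarchimedean local field of characteristic $0$, with ring of integers $\cO$, residue field $\mathbf k$ and normalized valuation $v$. Put $e:=v(2)$, and let $\nu\in\cC(F)$ be the nontrivial unramified class. We drop the subscript $v$, and use these standard facts.
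\begin{itemize}
\item We have $[\nu,x]\equiv v(x)\pmod2$.
\item If $v(y)>2e$, then $1+y$ is a square.
\item If $e>0$ and $y\in\cO$, then $1+4y\sim1$ or $\nu$, according as the residue of $y$ has trace $0$ or $1$ in $\Ftwo$.
\item If $v(y)$ is odd and $0<v(y)<2e$, then $1+y\not\sim1+y'$ whenever $v(y')>v(y)$.
\end{itemize}

\begin{lem}\label{schaefer}
Let $\theta:A\to B$ be an isogeny of elliptic curves over $F$, with minimal differentials related by $\theta^*\omega_B=\lambda\omega_A$. Then $v(\lambda)\ge0$ and, writing $c$ for the Tamagawa number,
$$
|B(F)/\theta A(F)|\,/\,|A(F)[\theta]|=|\mathbf k|^{v(\lambda)}\,c(B)/c(A).
$$
\end{lem}

\begin{proof}
See \cite[Lemma 3.8]{schaefer}.
\end{proof}

For the differentials $\omega,\omega'$ of the models \eqref{model}, we have $\phi^*\omega'=\pm\omega$ and $\hphi^*\omega=\pm2\omega'$.

Let $E/F$ be given by \eqref{model}, and suppose for now that $b$ is a square. Choose $\sqrt b$ so that $v(w_+)\le v(w_-)$, and put $q:=w_-/w_+$. Then $q\sim\Delta$ and
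\begin{equation}\label{ratio}
\Delta/b=16q/(1-q)^2.
\end{equation}
In Lemma \ref{basic} and Proposition \ref{rigid} we twist by $4/w_+$, so that $w_+=4$. The curves become
$$
E: y^2=x\bigl((x-1-q)^2-4q\bigr),\qquad E': y^2=x(x+4)(x+4q).
$$
Put $\ell(x):=1+q+x$, $Q(x):=x^2-4q$ and $h(\xi):=1+q+\xi+q/\xi$. The fibres of the Kummer maps are open, so points of order at most $2$ may be ignored. This gives the following equalities in $\cC(F)$, where $x,\xi\in F$ and zero values are excluded:
$$
\beta(d)=\{Q(x):\ell(x)Q(x)\sim d\},\qquad \gamma(d)=\{d\xi: h(\xi)\sim d\}.
$$
As $x$ varies, $Q(x)$ runs through exactly the classes $z$ with $[z,q]=0$. It is a square if $v(x)<v(q)/2$.

\begin{lem}\label{basic}
\begin{enumerate}
\item Suppose $v(q)$ and $v(d)$ are even and $\nu\notin\beta(d)$. Then $h(\xi)\sim d$ for some $\xi$ with $v(\xi)$ odd and $0<v(\xi)\le v(q)/2$. In particular $v(q)>0$.
\item Suppose $v(q)>0$, and let $J\subset\cC(F)$ be the image of $\{1+y:v(y)\ge v(q)/2\}$. If $d\notin J$, then $\dim\beta(d)\le1$.
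\item Suppose $v(q)>4e$, or $v(q)=4e>0$ and $d\notin\langle\nu\rangle$. Then $\beta(d)=\langle d\rangle$ if $[d,q]=0$, and $\beta(d)=1$ otherwise.
\item If $v(q)=4e>0$, then $\beta(1)=\beta(\nu)=\langle\nu\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By duality $\gamma(d)$ contains a class of odd valuation, so $h(\xi)\sim d$ with $v(\xi)$ odd. As $h(\xi)=h(q/\xi)$, we may take $v(\xi)\le v(q)/2$. If $v(\xi)$ were negative, $h(\xi)$ would have odd valuation.

(ii) If $Q(x)\not\sim1$, then $\ell(x)\in J$. So every nontrivial element of $\beta(d)$ lies in the coset $dJ\neq J$. A group of order at least $4$ cannot have this property.

(iii) If $v(x)>2e$, then $\ell(x)\sim1$. If $v(x)\le2e$, then $Q(x)\sim1$, except possibly when $v(q)=4e$ and $v(x)=2e$. In that event $\ell(x),Q(x)\in\langle\nu\rangle$. The claim follows from the description of the values of $Q$.

(iv) The same remarks give $\beta(d)\subset\langle\nu\rangle$ for $d\in\langle\nu\rangle$. For $\xi$ as in (i), $v(h(\xi)-1)=v(\xi)$ is odd and less than $2e$, so $h(\xi)\notin\langle\nu\rangle$. Hence $\nu\in\beta(d)$.
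\end{proof}

The next proposition is used only for the upper bound in Theorem \ref{gaps}.

\begin{prop}\label{rigid}
Define $\kappa:\cC(F)\to\Ftwo$ by $\kappa(d)=\dim\beta(d)+[d,q]$. Suppose that a nonempty fibre $Z$ of $\kappa$ is contained in $\langle q\rangle$, and that $\beta(\eta)=1$ for all $\eta\in Z$. Then $v(q)>4e$ and $Z=\{1\}$.
\end{prop}

\begin{proof}
If $v(q)>4e$, Lemma \ref{basic}(iii) shows that $\kappa^{-1}(0)=\{1\}$. The other fibre has at least three elements, so $Z=\{1\}$. Lemma \ref{basic} also excludes $v(q)=0$, by (i), and $v(q)=4e>0$, since then $\kappa$ is constant. We assume $0<v(q)<4e$ and derive a contradiction.

\smallskip
\emph{Step 1: $v(q)$ is even.} Suppose it is odd, and let $x\in4\cO$. Then $\ell(x)\in J$. Either $Q(x)$ has odd valuation, or $Q(x)\sim1-4q/x^2$, where $v(4q/x^2)$ is odd, positive and at most $v(q)-2e<v(q)/2$. So $Q(x)\notin J$. For $d=\ell(x)Q(x)$, Lemma \ref{basic}(ii) gives $\dim\beta(d)=1$. Thus $d\notin Z$ and $\kappa(d)=1+[\ell(x),q]$. But $\ell(x)$ takes both of the classes $1+q$ and $(1+q)\nu$, and $[\nu,q]=1$. So $\kappa$ takes both values outside $Z$, which is absurd.

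\smallskip
\emph{Step 2: if $\eta\in Z$, then $\dim\beta(\eta\nu)$ is odd.} Since $[\nu,q]=0$, we need only show $\eta\nu\notin Z$. Otherwise $q\sim\nu$ and $\beta(\nu)=1$. Write $q=q_0^2(1+4y)$ with $y\in\cO$, and take $\xi$ as in Lemma \ref{basic}(i) with $h(\xi)\sim\nu$. We have
$$
h(\xi)=(1+q_0)^2+(\xi-q_0)^2/\xi+(q-q_0^2)(1+1/\xi).
$$
The first term is the square of a unit. The second is zero or has odd positive valuation, and the third has valuation greater than $2e$. So $h(\xi)\not\sim\nu$, a contradiction.

\smallskip
\emph{Step 3: $v(q)=4e-2$.} Fix $\eta\in Z$. The invariant $j(E)=16(1+14q+q^2)^3/(q(1-q)^4)$ is integral, so $E^\eta$ and $E'^\eta$ have potentially good reduction. Let $c,c'$ be their Tamagawa numbers, $\delta,\delta'$ the valuations of their minimal discriminants, and $N,N'$ the numbers of geometric components of their Kodaira fibres. Isogenous curves have the same conductor, so $\delta-\delta'=N-N'$ by Ogg's formula \cite[IV.11.1]{silverman}, \cite{saito}. The discriminants of the two models \eqref{model} have ratio $16\Delta/b$, of valuation $8e+v(q)$. Lemma \ref{schaefer} for $\hphi$ therefore reads
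\begin{equation}\label{neron}
|\beta(\eta)|/2=|\mathbf k|^{\mu}c/c',\qquad 12\mu=4e-v(q)+N'-N,\qquad\mu\in\Z_{\ge0}.
\end{equation}

Twisting by $\nu$ preserves $\mu$ and the Kodaira types, and multiplies the action of Frobenius on the component groups by $-1$. By \cite[Chapter IV, Table 4.1]{silverman}, it changes the $2$-part of a Tamagawa number only for type $\mathrm I_n^*$ with $n$ odd, where it interchanges $2$ and $4$. By Step 2, exactly one of $E^\eta,E'^\eta$ has such a type. That curve has an even number $n+5\ge6$ of components. By \eqref{neron}, $N\equiv N'\pmod2$. So the other curve has type $\mathrm{III}$ or $\mathrm{III}^*$, with Tamagawa number $2$ and at most $8$ components.

Since $\beta(\eta)=1$, \eqref{neron} now forces $\mu=0$, $c=2$ and $c'=4$. Hence $4e-v(q)=N-N'\le8-6$.

\smallskip
\emph{Step 4: the contradiction.} Now $v(q)=4e-2\ge2e$. If $v(x)\le2e-1$, then $Q(x)\in\langle\nu\rangle$, and if $v(x)\ge2e$, then $\ell(x)\in\langle\nu\rangle$. So $\beta(d)\subset\langle d,\nu\rangle$ for all $d$, and $\beta(d)\subset\langle\nu\rangle$ if $[d,q]=1$.

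If $Q(x)\sim\nu$, then $\ell(x)$ is a unit. So $\nu\notin\beta(d)$ when $v(d)$ is odd. Choose $d$ of odd valuation, with $[d,q]=1$ if $q\not\sim1$. Then $\beta(d)=1$ if $q\not\sim1$, and $\beta(d)=\langle d\rangle$ by \eqref{torsion} if $q\sim1$. Either way $\kappa(d)=1$. As $d\notin\langle q\rangle$, we conclude that $Z=\kappa^{-1}(0)$.

Every element of $\mathbf k$ is a square, so there is $x_1$ with $v(x_1)=2e-1$ and $Q(x_1)\sim\nu$. The class $d_1:=\ell(x_1)\nu$ is not in $\langle\nu\rangle$. Letting $x$ vary in $x_1+4\cO$ shows that $\nu$ lies in both $\beta(d_1)$ and $\beta(d_1\nu)$. If $[d_1,q]=1$, then $\beta(d_1)=\langle\nu\rangle$, so $d_1\in Z$. If $[d_1,q]=0$, choose $x$ with $Q(x)\sim d_1$. Then $\ell(x)\in\langle\nu\rangle$, so $d_2:=d_1\ell(x)$ has $\beta(d_2)=\langle d_1,\nu\rangle$, and $d_2\in Z$. Both conclusions contradict the triviality of $\beta$ on $Z$.
\end{proof}

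We now return to an arbitrary model \eqref{model} over $F$.

\begin{lem}\label{irregular}
Suppose $\beta(\eta)=1$. Then $b$ is a square. If $\Delta$ is also a square, then $\eta\sim w_+\sim w_-$, $v(\Delta)>v(b)$, and $\dim\beta(d)=1$ for some $d$.
\end{lem}

\begin{proof}
The assertions on $b$ and $\eta$ follow from \eqref{torsion}. Lemma \ref{basic}(i) gives $v(q)>0$, so $v(\Delta)>v(b)$ by \eqref{ratio}. If $v(dw_+)$ is odd, then $\dim\beta(d)=1$ by \eqref{torsion} and Lemma \ref{basic}(ii).
\end{proof}

\section{Prescribing the set $A_E$}\label{secconstruct}

In the examples below, $\dim\gamma_v(d)$ depends on $d$ at only one place. There it takes just two values, whose difference is the residue degree.

\begin{thm}\label{construct}
Let $s\ge f\ge1$ be integers. There are a totally imaginary field $K$ of degree $2s$ and an elliptic curve $E/K$ with
$$
A_E=(s+1-f+2\Z_{\ge0})\cup(s+1+2\Z_{\ge0}).
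$$
\end{thm}

\begin{proof}
Put $k:=2s-f\ge f$. Take a monic $g\in\Z[Y]$ of degree $f$ that is irreducible modulo $2$, and put
$$
G(X):=2^fg\bigl((X-1)/2\bigr),\qquad P(X):=X^kG(X)+8^k(1+TX^2).
$$
If $s=1$, take $g=Y$ and $T=0$, so that $P=X^2-X+8$. If $s\ge2$, then $P$ has no real root for large $T$, and by Hilbert's irreducibility theorem we may fix such an integer $T$ with $P$ irreducible. Let $K=\Q(z)$ with $P(z)=0$.

Since $P$ is monic with constant term $8^k$, the element $z$ is a unit away from $2$. Since $G(0)$ is odd, the $2$-adic Newton polygon shows that $k$ roots of $P$ have the same valuation as $8$. Moreover $2^{-f}P(1+2Y)\equiv g(Y)\pmod2$. By Hensel's lemma the other $f$ roots correspond to a single place $v_0$, unramified of degree $f$, at which $z\equiv1\pmod2$.

Put $D:=1+z^2$ and
$$
E:y^2=x(x^2+2Dx+D),\qquad\text{so that}\quad b=D,\quad\Delta=4Dz^2.
$$
As $v_0(D)=1$, we are in Case B with $\tau=1$, and there are no special classes. We compute $\dim\gamma_v(d)-1$ at each place. Each complex place contributes $-1$.

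Let $v\nmid2\infty$. Then $v(\Delta)=v(b)$, so Lemma \ref{irregular}, applied to both $E$ and $E'$, shows that $\beta_v(d)$ and $\gamma_v(d)$ are nontrivial. Their dimensions add up to $2$, so $v$ contributes $0$.

Let $v\mid2$ with $v\ne v_0$, and put $e=v(2)$. Then $v(z)=3e$, so $b$ and $\Delta$ are squares and $v(\Delta/b)=8e$. By \eqref{ratio}, $q$ is a square of valuation $4e$. Lemma \ref{basic}(iii) and (iv) give $\dim\beta_v(d)=1$ for all $d$. Since $\dim\cC(K_v)=[K_v:\Q_2]+2$, the place $v$ contributes $[K_v:\Q_2]$. Together these places contribute $k$.

At $v_0$ we use Tate's algorithm \cite[IV.9]{silverman}. An equation $y^2=x(x^2+a'x+b')$ is minimal of type $\mathrm{III}$ if $v_0(a')\ge1$ and $v_0(b')=1$. It is minimal of type $\mathrm{III}^*$ if $v_0(a')\ge2$ and $v_0(b')=3$. Both types have Tamagawa number $2$. The pairs $(v_0(a'),v_0(b'))$ for our models are
$$
\begin{array}{c|cc}
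&E^d&E'^d\\ \hline
v_0(d)=0&(2,1)&(3,3)\\
v_0(d)=1&(3,3)&(4,5)
\end{array}
$$
Only the last model is not minimal. Rescaling turns it into $(2,1)$ and multiplies its differential by $2$. By Lemma \ref{schaefer}, $v_0$ contributes $0$ if $v_0(d)=0$, and $f$ if $v_0(d)=1$.

So $u_\phi(\psi)$ takes exactly the values $k-s=s-f$ and $s$. Both are nonnegative, and Theorem \ref{main} gives the result.
\end{proof}

\begin{exa}\label{sextic}
Take $s=f=3$, $g=Y^3+Y+1$ and $T=0$. Then $P=X^6-3X^5+7X^4+3X^3+512$ has no real root. So if $P$ were reducible over $\Q$, it would have a quadratic factor. Since $8^{-3}P(8W)\equiv W^3+1\pmod2$, the irreducible factors of $P$ over $\Q_2$ have degrees $3,2,1$, and a rational quadratic factor would have constant term $\pm64$. This is impossible, as all complex roots of $P$ have absolute value less than $8$. The proof above therefore applies, and $A_E=\Z_{\ge1}\setminus\{2\}$.
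\end{exa}

\begin{proof}[Proof of Theorem \ref{classification}]
The condition is necessary by Theorem \ref{known}, because $0\in A_E$ forces $\tau=0$. By the same theorem, $y^2=x^3+2$ has $A_E=\Z_{\ge0}$ over $\Q$. It has $A_E=2\Z_{\ge0}$ over $\Q(\sqrt{-3})$, since there the $2$-Selmer groups of all its twists are $\mathbf F_4$-vector spaces.

Now suppose $A+2\subset A$ and $t:=\min A\ge1$. If $A=t+2\Z_{\ge0}$, apply Theorem \ref{construct} with $(s,f)=(t+1,2)$. Otherwise let $t'$ be the least element of $A$ of the other parity, and take $(s,f)=(t'-1,t'-t)$.
\end{proof}

\section{An upper bound for $g_E$}\label{secgap}

Suppose $A_E$ contains integers of both parities. Let $t'_E$ be its least element with $t'_E\not\equiv t_E\pmod2$, so that $g_E=(t'_E-t_E-1)/2$.

\begin{prop}\label{top}
Let $K$ be totally imaginary of degree $2s$, and let $E$ be in Case B or C. If $t'_E>\tau+s$, then $t'_E=t_E+1$.
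\end{prop}

\begin{proof}
Let $\Phi$ be the set of balanced isogenies in Case B, and $\{\phi\}$ in Case C. We write $\beta_{\phi,v}$ to show the dependence on $\phi$. Let $\Sigma_0$ be the set of finite places in $\Sigma$. Since $\sum_{v\in\Sigma_0}(\dim\cC(K_v)-2)=2s$, duality gives
\begin{equation}\label{ubeta}
u_\phi(\psi)=s+\sum_{v\in\Sigma_0}\bigl(1-\dim\beta_{\phi,v}(\psi_v)\bigr).
\end{equation}
If $\phi\ne\phi'$, then $\tau=2$. For $v\in\Sigma_0$ the group $\alpha_v(d)$ then has the same dimension as $\cC(K_v)$, and it embeds in $\beta_{\phi,v}(d)\oplus\beta_{\phi',v}(d)$. Hence
\begin{equation}\label{sum}
u_\phi(\psi)+u_{\phi'}(\psi)\le0.
\end{equation}

\emph{Step 1: regular classes.} Let $v\in\Sigma_0$. Call $\eta\in\cC(K_v)$ \emph{regular} if $\beta_{\phi,v}(\eta)\ne1$ for all $\phi\in\Phi$, and call $\psi$ regular if all its components in $\Sigma_0$ are regular.

In Case B, Lemma \ref{irregular} shows that $\beta_{\phi,v}(\eta)=1$ forces $\eta\sim w_+$ and $v(\Delta)>v(b)$. For $\tau=2$, this inequality says that the roots of $x^2+ax+b$ are strictly closer to each other than to $0$. That can hold for at most one $\phi$. So in Case B there is at most one irregular class at $v$, and only one $\phi$ makes it irregular. In Case C regular classes also exist, because the polynomial $Q$ of Section \ref{seclocal} takes nonsquare values.

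Put $\kappa_v(\eta):=\dim\beta_{\phi,v}(\eta)+[\eta,b\Delta]_v\in\Ftwo$. Up to a constant, $p(\psi)\equiv\sum_{v\in\Sigma_0}\kappa_v(\psi_v)$, so the fibres of $\kappa_v$ do not depend on $\phi$. For regular $\psi$, \eqref{ubeta} gives $t(\psi)\le\tau+s<t'_E$, so $t(\psi)\equiv t_E\pmod2$. Hence $\kappa_v$ is constant on the regular classes. Let $Z_v$ be its other fibre. Some $Z_v$ is nonempty, since both parities occur. In Case B, an irregular class at $v$ must lie in $Z_v$, because $\kappa_v$ is then nonconstant by Lemma \ref{irregular}.

\smallskip
\emph{Step 2: a place where the parity changes.} Fix $v$ with $Z_v\ne\varnothing$, and let $\phi$ be the isogeny that makes its elements irregular. For $\eta\in Z_v$ and regular $\psi$, let $\psi^\eta$ be obtained from $\psi$ by replacing $\psi_v$ with $\eta$. Then $t(\psi^\eta)\ge t'_E$, so $m(\psi^\eta)\ge s+1$. Comparing with \eqref{ubeta}, we find that
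\begin{itemize}
\item[(a)] $t'_E=\tau+s+1$;
\item[(b)] $\dim\beta_{\phi,v'}(\psi_{v'})=1$ for all $v'\in\Sigma_0\setminus\{v\}$;
\item[(c)] in Case C, $\epsilon(\psi^\eta)=2$.
\end{itemize}
By Lemma \ref{irregular}, $b$ is a square in $K_v$. We claim that $\eta\sim w_+$ or $\eta\sim w_-$. If $\Delta$ is a square in $K_v$, this is part of the same lemma. If not, we are in Case C, and it follows from (c) and $\beta_{\phi,v}(\eta)=1$.

Label $w_\pm$ so that $v(w_+)\le v(w_-)$. Proposition \ref{rigid} now gives $Z_v=\{w_+\}$, and with Lemma \ref{basic}(iii) it gives
\begin{equation}\label{atv}
\beta_{\phi,v}(\psi_v)=\langle\psi_vw_+\rangle\neq1\quad\text{for every regular }\psi_v.
\end{equation}
Together with (b), this shows that $u_\phi(\psi)=s$ for all regular $\psi$. By \eqref{sum}, the isogeny $\phi$ does not depend on the choice of $v$. So, by Step 1, every irregular class at every $v'\in\Sigma_0$ has trivial $\beta_{\phi,v'}$. Therefore $u_\phi(\psi)\ge s$ for all $\psi$, with equality only for regular $\psi$.

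\smallskip
\emph{Step 3: $t_E\ge\tau+s-1$.} Suppose $d$ has type $\psi$ and $r_2(E^d)\le\tau+s-2$. By \eqref{rank} and \eqref{U}, the group $S_\hphi(d)$ is trivial, $\psi$ is regular, and $n(d)=0$ in Case C. In Case B, \eqref{torsion} gives $d\sim w_+$, contrary to \eqref{atv}.

In Case C, (c) with $\eta=w_+$ provides one of the three tuples in the definition of $\epsilon(\psi^\eta)$. As $n(d)=0$, the corresponding $z\in\{dw_+,dw_-,\Delta\}$ satisfies the local conditions for $S_\hphi(d)$ at every place other than $v$. If $\Delta$ is a square in $K_v$, then by \eqref{atv} all three classes lie in $\beta_{\phi,v}(d)$ and are nontrivial in $\cC(K)$. If not, then $\eta w_-\sim\Delta\notin\beta_{\phi,v}(\eta)$, so $z=dw_+$, which is a nontrivial element of $\beta_{\phi,v}(d)$. Either way $S_\hphi(d)$ is nontrivial, a contradiction.

By (a) we get $t_E\ge t'_E-2$, and parity gives $t_E=t'_E-1$.
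\end{proof}

\begin{proof}[Proof of Theorem \ref{gaps}]
If $K$ has a real place or $\tau=0$, then $g_E=0$ by Theorem \ref{known}. In Case A, $g_E=0$ by Theorem \ref{main}. Otherwise Proposition \ref{top} applies, and either $g_E=0$ or $t'_E-t_E\le(\tau+s)-\tau=s$. Hence $g_E\le(s-1)/2<[K:\Q]/4$. This gives $g_E=0$ in degree at most $4$, and a field of degree $5$ has a real place.

For the converse, apply Theorem \ref{construct} with $s=n/2$ and $f=2g+1\le s$.
\end{proof}

\end{document}
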